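\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\proj}{\operatorname{proj}}

\title{Acylindrical Arboreality of Periagroups and Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Cohen's classification of the graph products that act acylindrically and non-elementarily on a tree to all periagroups, in particular to all Coxeter groups, and to all even Artin groups. We then prove that no effective classification exists for Artin groups in general: it is undecidable from the defining graph whether an Artin group has such an action, even for groups of FC type with labels $2$, $3$ and $4$.
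\end{abstract}

\maketitle

\section{Introduction}

Acylindrical actions on trees go back to Sela \cite{Sela}. We use Weidmann's version of the notion \cite{Weidmann}, together with terminology due to Cohen \cite{Cohen23}.

\begin{definition}
An action on a simplicial tree is \emph{$(k,C)$-acylindrical} if no geodesic of length $k$ is fixed pointwise by more than $C$ elements, and \emph{acylindrical} if this holds for some $k$ and $C$. A group is \emph{acylindrically arboreal} if it has an acylindrical action on a tree with no fixed point and no invariant line.
\end{definition}

The first main theorem of \cite{Cohen23} concerns a graph product of non-trivial groups over a finite graph that is not complete. Such a group is acylindrically arboreal exactly when it is not virtually cyclic and there are two non-adjacent vertices whose common neighbours generate a finite group \cite[Theorem~1.3]{Cohen23}. Cohen later asked which Artin groups are acylindrically arboreal \cite[Question~A]{Cohen25}. Assuming the parabolic intersection and ribbon properties, he determined which \emph{visual} splittings, those coming from a decomposition of the defining graph, are acylindrical. He also showed by example that this does not settle the question. A proof of the parabolic intersection property has since been announced \cite{OpenAI}, but we will need neither property. For acylindrical actions of the groups considered here on general hyperbolic spaces, see \cite{MO,CG,CCT,CMM}.

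Throughout, a \emph{labelled graph} is a finite non-empty simple graph $\Gamma$, with vertex set $V$, whose edges $\{u,v\}$ carry integers $m_{uv}\geq2$. We put $m_{uv}=\infty$ if $u\neq v$ are not adjacent. For $J\subseteq V$ we write
\[J^\perp=\{v\in V\setminus J : m_{vj}=2\text{ for all }j\in J\}.\]

\begin{definition}
The \emph{Artin group} $A_\Gamma$ is generated by $V$, with a relation $uvu\cdots=vuv\cdots$ for each edge, both sides having length $m_{uv}$. Its \emph{vertex groups} are the groups $G_v=\langle v\rangle$. It is \emph{even} if all edge labels are even. Adding the relations $v^2=1$ gives the \emph{Coxeter group} $W_\Gamma$.

Now let $(G_v)_{v\in V}$ be any non-trivial groups such that $|G_u|=|G_v|=2$ whenever $3\leq m_{uv}<\infty$. The associated \emph{periagroup} \cite{Genevois} is the quotient of their free product by the relations $ghg\cdots=hgh\cdots$ of length $m_{uv}$, for all edges $\{u,v\}$ and all non-trivial $g\in G_u$, $h\in G_v$.
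\end{definition}

Periagroups include graph products, Coxeter groups and Dyer groups. In a periagroup or Artin group $G$, let $G_J=\langle G_v:v\in J\rangle$. We call two vertices $a,b$ \emph{separated} if $m_{ab}=\infty$ and $G_{\{a,b\}^\perp}$ is finite. For graph products this is Cohen's condition, so our first theorem contains his.

\begin{restatable}{theorem}{classification}\label{thm:class}
Let $G$ be a periagroup or an even Artin group over a labelled graph $\Gamma$.
\begin{enumerate}
\item If $\Gamma$ is not complete, then $G$ is acylindrically arboreal if and only if it is not virtually cyclic and $\Gamma$ has two separated vertices.
\item If $\Gamma$ is complete, then $G$ is acylindrically arboreal if and only if it is the direct product of a finite group and an acylindrically arboreal vertex group.
\end{enumerate}
\end{restatable}

\begin{corollary}
A Coxeter group $W_\Gamma$ that is not virtually cyclic is acylindrically arboreal if and only if $W_{\{a,b\}^\perp}$ is finite for some $a,b$ with $m_{ab}=\infty$. An even Artin group is acylindrically arboreal if and only if $\{a,b\}^\perp=\emptyset$ for some $a,b$ with $m_{ab}=\infty$.
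\end{corollary}

An even Artin group can have a non-elementary acylindrical visual splitting only if $\Gamma$ has diameter at least $3$ \cite{Cohen25}. Our criterion holds for many graphs of diameter $2$, so we have to construct splittings that are not visual.

One would like to drop the word ``even''. Our second theorem shows that no computable criterion, however complicated, can do so. Recall that $A_\Gamma$ is of \emph{FC type} if every clique of $\Gamma$ generates a finite subgroup of $W_\Gamma$.

\begin{restatable}{theorem}{undecidable}\label{thm:undec}
There is no algorithm that decides, given a labelled graph $\Gamma$, whether $A_\Gamma$ is acylindrically arboreal. In fact, the set of graphs $\Gamma$ with edge labels in $\{2,3,4\}$ for which $A_\Gamma$ is acylindrically arboreal and of FC type is not recursively enumerable.
\end{restatable}

The proof shows that, for suitable $\Gamma$, an acylindrical action exists exactly when a certain action on a set with two marked points does not collapse. We encode a word problem in this collapse, using the commuting left and right multiplications that underlie Mihailova's fibre product \cite{Mihailova}. Earlier undecidability results in this area concern membership problems in a fixed Artin group \cite{Mihailova,GNB}, or the recognition of right-angled Artin groups from arbitrary presentations \cite{Bridson}. Here the input is only the defining graph.

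Theorem~\ref{thm:class} shows that an odd label is needed for undecidability. Our construction also uses the label $4$, and we leave the following open.

\begin{question}
Is acylindrical arboreality decidable for Artin groups with edge labels in $\{2,3\}$?
\end{question}

\section{Preliminaries}

For $J\subseteq V$, the subgroup $A_J$ of an Artin group is the Artin group of the induced subgraph \cite{vdL}. The same holds for periagroups, by the normal form recalled in Section~\ref{sec:peria}. So if $\Gamma$ is the union of the subgraphs induced by $X$ and $Y$, then $G=G_X*_{G_{X\cap Y}}G_Y$ in either case.

\subsection{Groups Acting on Trees}

Actions on trees are simplicial and without inversions. A subgroup is \emph{elliptic} if it fixes a point. We use freely that finite groups are elliptic, that two commuting elliptic subgroups have a common fixed point, and that finitely many pairwise intersecting subtrees have a common point (the Helly property); see \cite{Serre}.

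\begin{lemma}\label{lem:basic}
Let $G$ act acylindrically on a tree.
\begin{enumerate}
\item If $G$ is neither elliptic nor virtually cyclic, then it is acylindrically arboreal. A virtually cyclic group is not acylindrically arboreal.
\item A subgroup that is a direct product of two infinite groups is elliptic.
\item If $H\leq G$ is infinite and elliptic, then $\Fix(H)$ is bounded. Its centre $c(H)$ satisfies $c(gHg^{-1})=g\,c(H)$, and so is fixed by the normaliser of $H$.
\item If $G=A_\Gamma$, then $\langle s,t\rangle$ is elliptic for every edge $\{s,t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from \cite[Theorem~1.1 and Corollary~7.2]{Osin}; see \cite[Section~2]{Cohen23}. Part (3) is immediate from the definition. In (4), the element $\zeta=(st)^{m_{st}}$ is central in $\langle s,t\rangle$ and $\langle s,\zeta\rangle\cong\Z^2$. Hence $\langle s,t\rangle$ fixes $c(\langle\zeta\rangle)$.
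\end{proof}

We will build new trees by folding, in the sense of Stallings \cite{Stallings}. Let $T$ be a $G$-tree with a $G$-invariant bipartition of its vertices into two \emph{types}. A \emph{gate structure} is a $G$-invariant choice, for each vertex, of a partition of the edges at that vertex into \emph{gates}. A geodesic makes a \emph{legal turn} at an interior vertex if its two edges there lie in different gates. Lying in a common gate generates an equivalence relation on edges, and we call the union of a class a \emph{block}. Blocks are subtrees. Let $\overline T$ be obtained by collapsing each block onto a single edge, identifying its vertices of the same type.

\begin{lemma}\label{lem:fold}
The graph $\overline T$ is a $G$-tree, and the following hold.
\begin{enumerate}
\item If each vertex of $T$ has at least two gates, then each vertex of $\overline T$ has degree at least two. If moreover $T/G$ is finite, then $G$ fixes no point of $\overline T$.
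\item Suppose that $g\in G$ fixes a geodesic $v_0,\dots,v_n$ in $\overline T$, where $n\geq4$. Then $g$ fixes a geodesic in $T$ that makes legal turns at vertices mapping, in order, to $v_2,\dots,v_{n-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Folding two edges with a common endpoint turns a tree into a tree, and $\overline T$ is a direct limit of finite sequences of such folds. So it is a tree.

Given a vertex $v$, sort the edges of $T$ according to the gate through which they are reached from $v$. Every gate, and hence every block, lies in one class. So different gates at $v$ lie in different blocks, which gives the claim on degrees. In that case $\overline T$ is unbounded, and a cocompact action on it has no fixed point.

In (2), the element $g$ preserves the two disjoint blocks lying over the first and last edges. It therefore fixes the shortest path $p$ between them. Cut $p$ at its legal turns. The pieces lie in distinct blocks, and the image of each piece reduces to an edge or a point. The resulting path in $\overline T$ repeats no edge, so it is a geodesic. It contains $[v_1,v_{n-1}]$, and each of its interior vertices is the image of a cut point.
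\end{proof}

\subsection{Coxeter Groups and Buildings}

Let $W=W_\Gamma$, with simple roots $\alpha_v$ and bilinear form $(\alpha_u,\alpha_v)=-\cos(\pi/m_{uv})$, where $m_{vv}=1$. The \emph{components} of $J\subseteq V$ are those of the graph on $J$ in which $u,v$ are joined when $m_{uv}\geq3$, including $m_{uv}=\infty$. We call $J$ \emph{irreducible} if it has one component. If $W_J$ is finite, $w_J$ denotes its longest element.

\begin{theorem}[{Deodhar \cite[Proposition~5.5]{Deodhar}}]\label{thm:deodhar}
Let $K\subseteq V$ and $w\in W$, and suppose that $w^{-1}\alpha_k$ is simple for all $k\in K$. Then $w=\nu_0\cdots\nu_{n-1}$, where $K_0=K$, $K_{i+1}=\nu_i^{-1}K_i\nu_i\subseteq V$, and $\nu_i=w_{L_i\setminus\{s_i\}}w_{L_i}$. Here $s_i\notin K_i$, the set $L_i$ is the component of $K_i\cup\{s_i\}$ containing $s_i$, and $W_{L_i}$ is finite.
\end{theorem}

\begin{corollary}\label{cor:deodhar}
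\leavevmode
\begin{enumerate}
\item In Theorem~\ref{thm:deodhar}, suppose that $K$ is irreducible with $W_K$ infinite, or that $K$ is a single vertex all of whose edges are labelled $2$. Then $w\in W_{K^\perp}$.
\item If all edge labels are even, then the centraliser of $r\in V$ is generated by $r$ and the elements $(rq)^{m_{rq}/2}$ with $q$ adjacent to $r$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), induction gives $K_i=K$ and $\nu_i=s_i\in K^\perp$. In (2), a centralising element fixes $\alpha_r$, after multiplication by $r$ if necessary. Taking $K=\{r\}$, we get $K_i=\{r\}$ and $\nu_i=r(rs_i)^{m_{rs_i}/2}$.
\end{proof}

\begin{theorem}[{Dyer \cite[Theorem~4.4]{Dyer}}]\label{thm:dyer}
Let $B$ be a set of positive roots such that the product of any two distinct members is at most $-1$ or equals $-\cos(\pi/m)$ for an integer $m\geq2$. Then the reflections in the roots of $B$ are the canonical generators of the subgroup they generate. In particular, $v\in V$ lies in this subgroup only if $\alpha_v\in B$.
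\end{theorem}

We also need standard facts on projections \cite[Section~5.3]{AB}. Let $R,R'$ be residues of types $J,J'$ in a building with Weyl distance $\delta$, and let $w$ be the shortest element of the double coset $\delta(R,R')$. Then $\proj_R(R')$ is a residue of type $J\cap wJ'w^{-1}$, and $\proj_R$ maps $\proj_{R'}(R)$ isometrically onto it.

In the thin building $W$, residues are cosets of the groups $W_J$, and
\[\Stab(\proj_R(R'))=\Stab(R)\cap\Stab(R').\]
Thus a non-trivial finite intersection of stabilisers of residues contains a reflection. Two adjacent chambers of $W$ have adjacent projections to $R$ if the reflection exchanging them stabilises $R$, and equal projections otherwise.

\section{Periagroups and Even Artin Groups}

In the first two subsections we fix separated vertices $a,b$ and put $U=V\setminus\{a,b\}$. Let $T$ be the Bass--Serre tree of
\[G=G_{U\cup\{a\}}*_{G_U}G_{U\cup\{b\}}.\]
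We say that its vertices have type $a$ or type $b$ accordingly.

\subsection{Periagroups}\label{sec:peria}

Let $G$ be a periagroup, and consider words in the non-trivial elements of the vertex groups. By \cite[Section~5.3]{Genevois}, a word has minimal length if and only if it cannot be shortened by applying the relations $ghg\cdots=hgh\cdots$ and merging adjacent letters from one vertex group. Moreover, two minimal words for the same element differ by those relations.

By Tits' solution of the word problem in $W=W_\Gamma$, a word is therefore minimal exactly when its sequence of vertices is reduced in $W$. Let $\delta(g,h)\in W$ be spelled by this sequence for a minimal word representing $g^{-1}h$. Then $(G,\delta)$ is a building of type $W$. Its residues of type $J$ are the cosets $gG_J$, and $G$ acts freely on its chambers.

\begin{proposition}\label{prop:peria}
The action of $G$ on $T$ is $(3,C)$-acylindrical, where $C$ is the largest order of a finite subgroup of the form $G_J$.
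\end{proposition}

\begin{proof}
Up to translation, a geodesic of length three has edges $gG_U$, $G_U$, $hG_U$, with $g\in G_{U\cup\{a\}}\setminus G_U$ and $h\in G_{U\cup\{b\}}\setminus G_U$. Its pointwise stabiliser $P$ preserves these three residues. Let $R\subseteq G_U$ be a minimal $P$-invariant residue, and let $J$ be its type. Since $|P|\leq|R|=|G_J|$, it suffices to show that $G_J$ is finite.

Otherwise $G_K$ is infinite for some component $K$ of $J$. If $|K|\geq2$ and $W_K$ were finite, then every vertex of $K$ would lie on an edge labelled at least $3$, giving $G_K=W_K$. So either $W_K$ is infinite or $K$ is a single vertex with infinite vertex group. In both cases Corollary~\ref{cor:deodhar}(1) applies to $K$.

Let $w$ be the shortest element of $\delta(R,gG_U)$, so that $w\in W_{U\cup\{a\}}\setminus W_U$. The residue $\proj_R(gG_U)$ is $P$-invariant and hence equals $R$. Thus $w^{-1}Jw\subseteq U$. By minimality of $w$, the roots $w^{-1}\alpha_k$ with $k\in K$ are positive, and so they are simple. Hence $w\in W_{K^\perp}$, which forces $a\in K^\perp$. Likewise $b\in K^\perp$. Then $K\subseteq\{a,b\}^\perp$, contradicting the finiteness of $G_{\{a,b\}^\perp}$.
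\end{proof}

\subsection{Even Artin Groups}

Write $g\mapsto\bar g$ for the map $A_\Gamma\to W_\Gamma$. The next lemma holds for all Artin groups and takes the place of the parabolic intersection property. Its proof uses the retraction of Godelle and Paris \cite{GP}.

\begin{lemma}\label{lem:reflection}
If finitely many subgroups $g_iA_{J_i}g_i^{-1}$ share a non-trivial element $x$, then their images in $W$ share a reflection.
\end{lemma}

\begin{proof}
The images are the stabilisers of the residues $R_i=\bar g_iW_{J_i}$, so it is enough to show that they intersect non-trivially. We may thus assume $\bar x=1$.

Let $\Sigma$ be the cover of the presentation complex of $A_\Gamma$ with vertex set $W$. It has an oriented edge from $w$ to $wv$ for every $w\in W$ and $v\in V$. Each $2$-cell is bounded by the two positively oriented minimal paths from a chamber of a finite rank two residue to the opposite chamber. For a residue $R$, let $\Sigma(R)$ be the full subcomplex on $R$.

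The map $\proj_R$ extends to a retraction $\Sigma\to\Sigma(R)$. Indeed, it sends each oriented edge to an oriented edge or a vertex. If $R'$ is a finite rank two residue, then all, exactly one, or none of its reflections stabilise $R$. In the first case the boundaries of the $2$-cells of $R'$ go to boundaries of $2$-cells. In the other cases the two halves of such a boundary have the same image, since each half crosses each wall of $R'$ once.

The element $x$ determines a non-trivial free homotopy class of loops in $\Sigma$, which has a representative in each $\Sigma(R_i)$. Let $R$ be a minimal residue such that it has a representative in $\Sigma(R)$. Then $R$ is not a single chamber. Applying the retraction gives a representative in $\Sigma(\proj_R(R_i))$, so $\proj_R(R_i)=R$. Hence $1\neq\Stab(R)\leq\Stab(R_i)$ for all $i$.
\end{proof}

Now let $G=A_\Gamma$ be even, so that $\{a,b\}^\perp=\emptyset$. Put
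\[H_a=\big\langle W_U,\ (ar)^{m_{ar}/2} : r\in U,\ 4\leq m_{ar}<\infty\big\rangle\leq W_{U\cup\{a\}},\]
and define $H_b$ in the same way.

\begin{lemma}\label{lem:proper}
We have $a\notin H_a$ and $b\notin H_b$.
\end{lemma}

\begin{proof}
Let $L$ be the set of $r\in U$ with $m_{ar}\in\{6,10,14,\dots\}$. Let $W'$ be the Coxeter group on $L\cup\{a\}$ with the same labels at $a$, in which the elements of $L$ commute. As the labels are even, killing $U\setminus L$ defines a homomorphism $W_{U\cup\{a\}}\to W'$. It kills $(ar)^{m_{ar}/2}$ when $4$ divides $m_{ar}$. So the image of $H_a$ is generated by the reflections $r$ and $(ar)^{m_{ar}/2}r$ with $r\in L$. Their roots are $\alpha_r$ and
\[\beta_r=\frac{\alpha_a+\kappa_r\alpha_r}{\sigma_r},\qquad
\kappa_r=\cos\frac{\pi}{m_{ar}}\geq\frac{\sqrt3}{2},\qquad
\sigma_r=\sin\frac{\pi}{m_{ar}}\leq\frac12.\]
We have $(\alpha_r,\beta_r)=0$, and for distinct $r,q\in L$,
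\[(\alpha_r,\alpha_q)=0,\qquad
(\beta_r,\alpha_q)=-\frac{\kappa_q}{\sigma_r}\leq-1,\qquad
(\beta_r,\beta_q)=\frac{1-\kappa_r^2-\kappa_q^2}{\sigma_r\sigma_q}\leq-1.\]
By Theorem~\ref{thm:dyer}, the image of $H_a$ does not contain $a$. The argument for $b$ is the same.
\end{proof}

\begin{proposition}\label{prop:even}
The group $G$ has a $(5,1)$-acylindrical action on a tree with no fixed point.
\end{proposition}

\begin{proof}
At the vertex $A_{U\cup\{a\}}$ of $T$, put the edges $gA_U$ and $hA_U$ in the same gate when $\bar gH_a=\bar hH_a$. Do likewise for $b$, and extend equivariantly. By Lemmas~\ref{lem:proper} and~\ref{lem:fold}(1), $G$ fixes no point of $\overline T$.

Suppose that $x\neq1$ fixes a geodesic of length five in $\overline T$. By Lemma~\ref{lem:fold}(2), it fixes a geodesic in $T$ with legal turns at vertices of both types. By Lemma~\ref{lem:reflection}, the images in $W$ of the edge stabilisers along this geodesic share a reflection $\rho$. Since the labels are even, $\rho$ is conjugate to a unique generator $r$, and $r\in U$. As $\{a,b\}^\perp=\emptyset$, we may assume $m_{ar}\neq2$.

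Translate so that a legal turn of type $a$ consists of the edges $A_U$ and $gA_U$, with $g\in A_{U\cup\{a\}}$. Both $\rho$ and $\bar g^{-1}\rho\bar g$ are then reflections of $W_U$, so both are conjugate to $r$ in $W_U$. Hence some element of $W_U\bar gW_U$ centralises $r$. By Corollary~\ref{cor:deodhar}(2), the centraliser of $r$ in $W_{U\cup\{a\}}$ lies in $H_a$. So $\bar g\in H_a$, and the turn is not legal. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}}

\classification*

\begin{proof}
In (1), sufficiency follows from Propositions~\ref{prop:peria} and~\ref{prop:even} and Lemma~\ref{lem:basic}(1). For necessity, suppose that no pair is separated and that $G$ acts acylindrically on a tree. We show that $G_{\{u,v\}}$ is elliptic for all $u\neq v$. The Helly property then gives a global fixed point.

If $m_{uv}=\infty$, then $G_{\{u,v\}}\times G_{\{u,v\}^\perp}$ is a product of two infinite groups, so it is elliptic. Adjacent vertices in an Artin group are covered by Lemma~\ref{lem:basic}(4). Adjacent vertex groups in a periagroup commute or generate a finite group, so it remains to see that every infinite $G_v$ is elliptic. We have shown this if $v$ has a non-neighbour. Otherwise $G=G_v\times G_{V\setminus\{v\}}$, the second factor is infinite because $\Gamma$ is not complete, and Lemma~\ref{lem:basic}(2) applies.

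In (2), sufficiency follows by letting $G$ act through its projection to the vertex group. An Artin group over a complete graph is not acylindrically arboreal: either it is $\Z$, or Lemma~\ref{lem:basic}(4) and the Helly property apply. A periagroup over a complete graph is the direct product of its vertex groups of order greater than $2$ and a Coxeter group over a complete graph. The Coxeter factor is elliptic in every tree, by the Helly property. If $G$ is acylindrically arboreal, then exactly one factor is infinite, by Lemma~\ref{lem:basic}(2). This factor has finite index, so it is neither elliptic nor virtually cyclic. It is therefore an acylindrically arboreal vertex group.
\end{proof}

\section{General Artin Groups}

\subsection{Markings}

Let $\Lambda$ be a labelled graph whose vertex set is partitioned into non-empty sets $D_1$ and $D_2$.

\begin{definition}
A \emph{marking} of $\Lambda$ is an $A_\Lambda$-set with two points $\omega_1,\omega_2$ such that $g\omega_i=\omega_j$ whenever $g\in A_\Lambda$ satisfies $gsg^{-1}=t$ for some $s\in D_i$ and $t\in D_j$. It is \emph{strong} if $g\omega_i=\omega_j$ whenever $gA_{D_i}g^{-1}\cap A_{D_j}\neq1$. In both conditions we allow $i=j$. A marking is \emph{non-trivial} if $\omega_1\neq\omega_2$.
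\end{definition}

Note that $A_{D_i}$ fixes $\omega_i$ in any marking. Suppose that we are given four distinct vertices $d_1,d_1'\in D_1$ and $d_2,d_2'\in D_2$, all conjugate in $A_\Lambda$. We form a graph $\Lambda^+$ by adding five vertices $z,p_1,p_1',p_2,p_2'$ and the following edges.
\begin{itemize}
\item Join $z$ to every vertex of $\Lambda$, and $p_i$ to $p_i'$, with label $2$.
\item Join $p_i$ to $z$ and $d_i$ with label $3$, and to the rest of $D_i$ with label $2$.
\item Join $p_i'$ to $z$ and $d_i'$ with label $3$, and to the rest of $D_i$ with label $2$.
\end{itemize}
Put $X=D_1\cup D_2\cup\{z\}$, $E_i=D_i\cup\{z\}$ and $Y_i=E_i\cup\{p_i,p_i'\}$. Then $A_X=A_\Lambda\times\langle z\rangle$ and
\begin{equation}\label{eq:split}
A_{\Lambda^+}=A_{Y_1}*_{A_{E_1}}A_X*_{A_{E_2}}A_{Y_2}.
\end{equation}

\begin{proposition}\label{prop:reduction}
\leavevmode
\begin{enumerate}
\item If $A_{\Lambda^+}$ is acylindrically arboreal, then $\Lambda$ has a non-trivial marking.
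\item If $\Lambda$ has a non-trivial strong marking, then $A_{\Lambda^+}$ is acylindrically arboreal.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take an acylindrical action with no fixed point. By Lemma~\ref{lem:basic}(4), adjacent generators have a common fixed point, and $c(t)=c(\langle t\rangle)$ is defined for every generator $t$. The point $o=c(z)$ is fixed by $A_X$.

The projections of $o$ to $\Fix(p_i)$ and $\Fix(p_i')$ lie on a geodesic from $o$ to a point of $\Fix(p_i)\cap\Fix(p_i')$. Let $\omega_i$ be the farther of the two from $o$. It is fixed by both $p_i$ and $p_i'$, and by symmetry we may assume that it is the projection to $\Fix(p_i)$. Each element of $E_i$ fixes $o$ and a point of $\Fix(p_i)$, so it fixes $\omega_i$. Thus $A_{Y_i}$ fixes $\omega_i$. Since $Y_1\cup Y_2$ generates the whole group, $\omega_1\neq\omega_2$.

Let $\ell_i=d(o,\omega_i)$. As $z,d_i,d_i'$ are conjugate in $A_{Y_i}$, both $c(d_i)$ and $c(d_i')$ are at distance $\ell_i$ from $\omega_i$. If $t\in D_i\setminus\{d_i\}$, then $p_i$ commutes with $t$ and fixes $c(t)$, so $\omega_i\in[o,c(t)]$. In particular $d(o,c(d_i'))=2\ell_i$. The vertices $d_1,d_1',d_2,d_2'$ are conjugate by elements fixing $o$. Hence $\ell_1=\ell_2=:\ell$ and $d(o,c(d_i))=2\ell$, so $\omega_i\in[o,c(d_i)]$ as well.

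Thus, for every $t\in D_i$, the point $\omega_i$ is the point of $[o,c(t)]$ at distance $\ell$ from $o$. By equivariance of $c$, the tree with the points $\omega_1,\omega_2$ is a marking.

\medskip
(2) Let $z$ act trivially on the marking, and let $T_0$ be the Bass--Serre tree of \eqref{eq:split}. Give the cosets of $A_X$ type $X$, and all other vertices type $Y$. For a vertex $v=gA_X$ put $Z_v=g\langle z\rangle g^{-1}$. We fold twice.

First, at the vertex $A_X$, put the edges $gA_{E_i}$ and $hA_{E_j}$ in the same gate when $g\omega_i=h\omega_j$, and extend equivariantly. At vertices of type $Y$, let the gates be single edges. Every vertex has at least two gates, as $\omega_1\neq\omega_2$. If an element fixes both $gA_{E_i}$ and $hA_{E_j}$, then its $A_\Lambda$-coordinate lies in $gA_{D_i}g^{-1}\cap hA_{D_j}h^{-1}$. Since the marking is strong, we conclude that
\begin{equation}\label{eq:legal}
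\text{an element fixing a legal turn at a vertex $v$ of type $X$ lies in $Z_v$.}
\end{equation}
Let $T_1=\overline{T_0}$. No two vertices of type $X$ are identified in $T_1$.

Second, at a vertex of type $Y$ in $T_1$, put the edges leading to $v$ and $v'$ in the same gate when $Z_v\cap Z_{v'}\neq1$. This is an equivalence relation, because these groups are infinite cyclic. There are at least two gates, because $\langle z\rangle\cap p_i\langle z\rangle p_i^{-1}=1$ in the braid group $\langle z,p_i\rangle$; this can be seen from the action \eqref{eq:plane} below. At vertices of type $X$, let the gates be single edges. By Lemma~\ref{lem:fold}(1), the action on $T_2=\overline{T_1}$ has no fixed point.

Suppose that $x$ fixes a geodesic of length nine in $T_2$. By Lemma~\ref{lem:fold}(2), it fixes a geodesic in $T_1$ with six legal turns of alternating types. The third or the fourth is at a vertex $y$ of type $Y$, at distance at least three from both ends. Let $v,v'$ be the neighbours of $y$ on this geodesic, so that $Z_v\cap Z_{v'}=1$. By Lemma~\ref{lem:fold}(2) again, $x$ fixes legal turns in $T_0$ at both $v$ and $v'$. Now \eqref{eq:legal} gives $x=1$. The action on $T_2$ is therefore $(9,1)$-acylindrical, and Lemma~\ref{lem:basic}(1) applies.
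\end{proof}

\subsection{Constructing Strong Markings}

Let $\{x,b\}$ be an edge labelled $m\in\{3,4\}$, with $x\in D_1$ and $b\in D_2$. The matrices $\left(\begin{smallmatrix}1&m-2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ satisfy the Artin relation of length $m$. So $\langle x,b\rangle$ acts on $\Q\cup\{\infty\}$ by
\begin{equation}\label{eq:plane}
x(\xi)=\xi+m-2,\qquad b(\xi)=\frac{\xi}{1-\xi}.
\end{equation}
We call this $\langle x,b\rangle$-set the \emph{standard set} of the edge.

Let $P_1,P_2$ be non-trivial subgroups of a group $G$, and let $\omega_1,\omega_2$ be points of a $G$-set. We call the pair $(P_1,P_2)$ \emph{good in $G$} if:
\begin{enumerate}
\item[(G1)] $P_1\cap P_2=1$, and $pqp'q'\neq1$ for all non-trivial $p,p'\in P_1$ and $q,q'\in P_2$;
\item[(G2)] $g\omega_i=\omega_j$ whenever $g\in G$ and $gP_ig^{-1}\cap P_j\neq1$.
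\end{enumerate}
The definition is symmetric in the two indices, and it implies that $P_i$ fixes $\omega_i$.

\begin{lemma}\label{lem:good}
Let $G$ be obtained from a group $P$ by amalgamating groups $G_1,\dots,G_n$ along subgroups $P_1,\dots,P_n$ of $P$. Let $\omega_1,\omega_2$ be points of a $G$-set, with $P$ fixing $\omega_1$. If $(P_j,Q_j)$ is good in $G_j$ for every $j$, then $(P,Q)$ is good in $G$, where $Q=\langle Q_1,\dots,Q_n\rangle$.
\end{lemma}

\begin{proof}
A fundamental domain for the Bass--Serre tree is a star, with centre $v$ stabilised by $P$ and edges $e_j$ leading to vertices $v_j$ stabilised by $G_j$. Call the translates of $v$ \emph{central}. Since $Q_j\cap P_j=1$, normal forms show that $Q=Q_1*\dots*Q_n$, and that the $Q$-translates of the star form the Bass--Serre tree $T_Q$ of this free product. In particular $P\cap Q=1$. The edges of $T_Q$ at $v$ are the $e_j$, and those at $v_j$ are the $Q_j$-translates of $e_j$.

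We claim that if $p\in P$ sends a central vertex $u\neq v$ of $T_Q$ into $T_Q$, then $p=1$. For some $j$, the geodesics $[v,u]$ and $[v,pu]$ begin with $e_j,qe_j$ and $e_j,q'e_j$ respectively, where $q,q'\in Q_j$ are non-trivial. Then $p\in P_j$, and $pq=q'p'$ for some $p'\in P_j$. By (G1) in $G_j$, we get $p=1$. The claim gives (G1) for $(P,Q)$, since $pqp'q'=1$ implies $pqv=q'^{-1}v$.

We check (G2) in three cases, noting that $Q$ fixes $\omega_2$. Let $x\neq1$.

\textbf{Case 1: $x\in P\cap gPg^{-1}$.} Then $x$ fixes $[v,gv]$. Consecutive central vertices on this geodesic have the form $hv,hkv$ with $k\in G_j$, and $h^{-1}xh\in P_j\cap kP_jk^{-1}$. So $h\omega_1=hk\omega_1$. It follows that $g\omega_1=\omega_1$.

\textbf{Case 2: $x\in Q\cap gPg^{-1}$.} The element $x$ is elliptic, so after conjugating by an element of $Q$ we may assume $x\in Q_j$. Then $x$ fixes the first edge $ke_j$ of $[v_j,gv]$, where $k\in G_j$. Hence $k\omega_1=\omega_2$, and $g\omega_1=k\omega_1$ by Case 1.

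\textbf{Case 3: $x\in Q\cap gQg^{-1}$.} We are free to multiply $g$ on either side by elements of $Q$. If $x$ is elliptic, we may thus assume $x\in Q_j\cap gQ_lg^{-1}$. If $gv_l=v_j$, then $l=j$ and $g\in G_j$, so $g\omega_2=\omega_2$. Otherwise $x$ fixes a central vertex $hv$, and Case 2 gives $\omega_2=h\omega_1=g\omega_2$. If $x$ is not elliptic, its axis lies in $T_Q\cap gT_Q$. We may then assume that $v=gv$ lies on this axis, and the claim gives $g=1$.
\end{proof}

\begin{corollary}\label{cor:strong}
Suppose that every $b\in D_2$ has exactly two neighbours, that these are non-adjacent vertices of $D_1$, and that both edges at $b$ are labelled $3$ or $4$. Let $\Omega$ be an $A_\Lambda$-set with points $\omega_1,\omega_2$, where $D_1$ fixes $\omega_1$. Suppose that the standard set of each edge between $D_1$ and $D_2$ embeds equivariantly in $\Omega$, with $\infty\mapsto\omega_1$ and $0\mapsto\omega_2$. Then $\Omega$ is a strong marking.
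\end{corollary}

\begin{proof}
For such an edge $\{x,b\}$, the pair $(\langle x\rangle,\langle b\rangle)$ is good in $\langle x,b\rangle$. Indeed, (G2) holds because a non-zero power of $x$ or $b$ has a unique fixed point in the standard set, namely $\infty$ or $0$ respectively. This also gives $\langle x\rangle\cap\langle b\rangle=1$. If $i,j,k\neq0$, then the matrix of $b^ix^jb^k$ has top left entry $1-(m-2)jk\neq1$, so this element is not a power of $x$. Thus (G1) holds.

Let $x,y$ be the neighbours of $b$. Apply Lemma~\ref{lem:good} to $\langle x,b\rangle*_{\langle b\rangle}\langle y,b\rangle$, with $P=\langle b\rangle$ and the two points exchanged. It shows that $(\langle x,y\rangle,\langle b\rangle)$ is good in $\langle x,b,y\rangle$. Now $A_\Lambda$ is obtained from $A_{D_1}$ by amalgamating these groups along the subgroups $\langle x,y\rangle$. A second application shows that $(A_{D_1},A_{D_2})$ is good in $A_\Lambda$.
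\end{proof}

It will suffice to construct part of the action. A \emph{partial action} of a labelled graph on a set $\Omega$ assigns to each vertex $s$ a \emph{domain} $\Omega_s\subseteq\Omega$ and a permutation of that domain, also written $s$. We require that, for each edge $\{s,t\}$, the set $\Omega_s\cap\Omega_t$ is invariant under $s^{\pm1}$ and $t^{\pm1}$, and the Artin relation holds on it.

\begin{lemma}\label{lem:extend}
If $\Lambda$ has no triangles, then every partial action of $\Lambda$ on a countable set $\Omega$ extends to an action of $A_\Lambda$ on a set containing $\Omega$.
\end{lemma}

\begin{proof}
Given a vertex $s$ and a point $\xi\notin\Omega_s$, we construct a countable extension in which $s$ is defined at $\xi$. Treating all such pairs in turn and taking the union proves the lemma.

Let $L$ be the set of neighbours of $s$. Let $O$ be the smallest set containing $\xi$ that is closed under the maps $t^{\pm1}$, $t\in L$, wherever they are defined. By invariance, $O\cap\Omega_s=\emptyset$. Attach $O\times\Z$ along $O=O\times\{0\}$, and let $s$ shift the second coordinate.

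For each $t\in L$ and each $t$-orbit $N\subseteq O$, take the induced $\langle s,t\rangle$-set $\langle s,t\rangle\times_{\langle t\rangle}N$. Its points $s^k\eta$, for $k\in\Z$ and $\eta\in N$, are distinct because $\langle s\rangle\cap\langle t\rangle=1$. Attach this set by identifying those points with $N\times\Z$, and add it to the domains of $s$ and $t$.

For $t\in L$, the new intersection of the domains of $s$ and $t$ is the disjoint union of the old one and the induced sets for $t$. An edge not containing $s$ has at most one endpoint in $L$, and the domain of that endpoint gains only new points. So the intersection for that edge is unchanged, and we again have a partial action.
\end{proof}

\subsection{Encoding a Word Problem}

Fix a finitely presented group $H=\langle t_1,\dots,t_k\mid\mathcal R\rangle$ with unsolvable word problem, such that $t_i^2\in\mathcal R$ for all $i$. To obtain one, start with a finitely presented group with unsolvable word problem, given by the Novikov--Boone theorem. Along the cyclic subgroup generated by each generator, amalgamate a dihedral group having it as rotation subgroup. We take all words in the $t_i$, including the relators, to be positive and non-empty.

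Let $F$ be the free group on the \emph{letters} $e,x_0,\dots,x_k$, and let $\theta$ be its automorphism that inverts every letter. Let $r\mapsto\tilde r$ be the substitution $t_i\mapsto x_ix_0^{-1}$. Since $x_i\theta(x_0\theta(g))=x_ix_0^{-1}g$, each word $r$ determines a sequence
\begin{equation}\label{eq:seq}
g_0=e,\qquad g_j=y_j\,\theta(g_{j-1})\quad(1\leq j\leq n),\qquad g_n=\tilde re,
\end{equation}
with $y_j\in\{x_0,\dots,x_k\}$. Every $g_j$ has exponent sum $\pm1$ in $e$.

For $m\in\{3,4\}$, an \emph{$m$-bridge} $(x,y)$ is a path $x,b,a,b',y$ with three new interior vertices, whose edges are labelled $3,3,3,m$ in this order. Given a word $w$, we define a \emph{base graph} and attach bridges to it as follows.

\begin{enumerate}
\item[(a)] For each letter $x$, take three vertices $x',x'',x^*$. For all letters $x,y$, join $y^*$ to $x'$ and to $x''$ with label $2$. Attach $3$-bridges $(x^*,x')$ and $(x^*,x'')$.
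\item[(b)] For each $r\in\mathcal R\cup\{w\}$, consider the sequence \eqref{eq:seq} and put $v_0=e'$. For $1\leq j\leq n$, take new vertices $u_j,q_j,v_j$, which depend also on $r$. Add the edge $\{u_j,q_j\}$ with label $3$, and the edges $\{u_j,y_j'\}$, $\{q_j,y_j''\}$, $\{u_j,v_j\}$ with label $2$. Attach $3$-bridges $(v_{j-1},u_j)$, $(y_j'',q_j)$ and $4$-bridges $(u_j,q_j)$, $(u_j,v_j)$. Write $v(r)$ for the last vertex $v_n$.
\item[(c)] For each $r\in\mathcal R$, attach a $3$-bridge $(v(r),e')$.
\item[(d)] Take one more vertex $f$. Attach a $3$-bridge $(v(w),f)$ and a $4$-bridge $(e',f)$.
\end{enumerate}

Call the resulting graph $\Lambda_w$. Let $D_2$ consist of the vertices $b,b'$ of all bridges, and let $D_1$ consist of all other vertices. The graph $\Lambda_w$ has no triangles and has the form required in Corollary~\ref{cor:strong}.

\begin{proposition}\label{prop:collapse}
If $w=1$ in $H$, then $\Lambda_w$ has no non-trivial marking.
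\end{proposition}

\begin{proof}
Take a marking and write $\omega=\omega_2$. If $x\in D_1$, $b\in D_2$ and $m_{xb}=3$, then $xb$ conjugates $x$ to $b$, and $bx$ conjugates $b$ to $x$. Hence
\begin{equation}\label{eq:three}
x^{\pm1}\omega=b^{\mp1}\omega_1.
\end{equation}
If instead $m_{xb}=4$, then $bxb$ commutes with $x$, so $xb\omega_1=b^{-1}\omega_1$. Applying these identities along a bridge $(x,y)$ gives
\begin{equation}\label{eq:bridge}
y^{\pm1}\omega=x^{\pm1}\omega\quad\text{for a $3$-bridge},\qquad
yx^{-1}\omega=x\omega\quad\text{for a $4$-bridge}.
\end{equation}

Extend $x\mapsto x'$ and $x\mapsto x''$ to homomorphisms on $F$, and put $[g]=g'\omega$. By (a), for each letter $x$,
\[(x^*)^{\pm1}g'\omega=g'(x^*)^{\pm1}\omega=(gx^{\pm1})'\omega,\]
and the same holds with double primes. By induction on length, $g''\omega=[g]$. Moreover, the relation $[g]=[h]$ is invariant under both left and right multiplication. It is therefore congruence modulo a normal subgroup $N$ of $F$.

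We claim that $v_j\omega=[g_j]$ and $v_j^{-1}\omega=[\theta(g_j)]$ in (b). This is clear for $j=0$. For the inductive step, write $x=y_j$ and $g=g_{j-1}$, and drop the index $j$ from $u_j,q_j,v_j$. By \eqref{eq:bridge},
\[u\omega=[g],\qquad u^{-1}\omega=[\theta(g)],\qquad q^{\pm1}\omega=[x^{\pm1}],\qquad qu^{-1}\omega=u\omega=vu^{-1}\omega.\]
Using $quq=uqu$, $ux'=x'u$ and $qx''=x''q$, we get
\[qu^2\omega=quq\,u^{-1}\omega=uq\omega=x'u\omega=[xg]=x''u\omega=x''qu^{-1}\omega=q[x\theta(g)].\]
So $u^2\omega=[g_j]$. As $u$ and $v$ commute, $v\omega=uvu^{-1}\omega=u^2\omega=[g_j]$. The same computation, with $u,q,v,x$ inverted and $g,\theta(g)$ exchanged, gives $v^{-1}\omega=[x^{-1}g]=[\theta(g_j)]$. This proves the claim.

By (c), $[\tilde re]=[e]$ and so $\tilde r\in N$ for all $r\in\mathcal R$. Since $w=1$ in $H$, it follows that $\tilde w\in N$. Now (d) gives
\[f\omega=[\tilde we]=[e]=f[e^{-1}],\]
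so $e'$ fixes $\omega$. Choose $b\in D_2$ joined to $e'$ with label $3$. By \eqref{eq:three}, $b\omega_1=\omega_2$. Since $b$ fixes $\omega_2$, we conclude that $\omega_1=\omega_2$.
\end{proof}

\begin{proposition}\label{prop:model}
If $w\neq1$ in $H$, then $\Lambda_w$ has a non-trivial strong marking.
\end{proposition}

\begin{proof}
\textbf{Step 1: a partial action of the base graph.} Let $K=H\times\Z^2$, and let $\omega$ be its identity element. Define $\phi\colon F\to K$ by $\phi(x_i)=(t_i,1,0)$, where $t_0=1$, and $\phi(e)=(1,0,1)$. Since $t_i^2=1$, the element $\phi(\theta(g))$ is obtained from $\phi(g)$ by negating the last two coordinates. Also $\phi(\tilde re)=(r,0,1)$. For each letter $x$, let $x'$ and $x''$ act on $K$ by left multiplication by $\phi(x)$, and let $x^*$ act by right multiplication by $\phi(x)$.

Consider the set $M=\Z\sqcup\{\hat n:n\in\Z\}$, with permutations $u,\tau,q$ given by
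\begin{gather*}
u(n)=n+1,\qquad \tau(n)=n+3,\qquad u(\hat n)=\tau(\hat n)=\widehat{n+1},\\
q(3n)=3n+3,\qquad q(3n-1)=3n+1,\qquad q(3n+1)=\hat n,\qquad q(\hat n)=3n+2.
\end{gather*}
Both $u$ and $q$ commute with $\tau$. Both $quq$ and $uqu$ send $-1,0,1,\hat0$ to $4,\hat1,5,6$ respectively. These four points represent the $\tau$-orbits, so $quq=uqu$.

For each triple $u_j,q_j,v_j$ in (b), put $x=y_j$ and $g=g_{j-1}$. Attach a copy of $M$ to $K$ by
\[3n\mapsto\phi(x^n),\qquad 3n+1\mapsto\phi(x^ng),\qquad 3n-1\mapsto\phi(x^n\theta(g)).\]
This map is injective: the last coordinate distinguishes the three families, and the middle one determines $n$. The points $\hat n$ are new. Let $u_j,q_j,v_j$ have this copy of $M$ as their domain, acting as $u,q,u^2$ respectively. Extend $x'$ and $x''$ over this copy by $\tau$, which agrees with their action on $K$. Then
\[v_j\omega=\phi(g_j),\qquad v_j^{-1}\omega=\phi(\theta(g_j)).\]

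Let the domain of $f$ consist of two infinite orbits. One passes consecutively through $(w,0,-1)$, $\omega$, $(w,0,1)$, and the other through $(1,0,-1)$, $(1,0,1)$. All their other points are new. This is possible because $w\neq1$ makes these five points distinct.

We obtain a partial action of the base graph on a countable set $O$. Indeed, the two domains of an edge intersect in $K$ for the edges in (a), and in a copy of $M$ for the edges in (b). The formulas above show that \eqref{eq:bridge} holds for every bridge; for (c), this uses that $r=1$ in $H$. The orbit of $\omega$ under each base vertex is infinite. Finally, for each $4$-bridge $(x,y)$, the $y$-orbit of $x\omega$ is infinite and differs from that of $\omega$.

\medskip
\textbf{Step 2: the bridges.} Add a point $\infty$, fixed by all base vertices, and put $O^+=O\cup\{\infty\}$. For a bridge $x,b,a,b',y$, let $S_1,\dots,S_4$ be the standard sets of its four edges. Put
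\[I=\Z\cup\{\infty\},\qquad B=\{0,\infty\}\cup\{1/n:n\in\Z\setminus\{0\}\}.\]
The set $I$ is invariant under the first map in \eqref{eq:plane}, the set $B$ is invariant under the second, and $I\cap B=\{0,\pm1,\infty\}$. We glue as follows.
\begin{itemize}
\item Glue $S_1$ to $O^+$ along $I$, by $n\mapsto x^n\omega$ and $\infty\mapsto\infty$.
\item Glue $S_1$ to $S_2$ along $B$, $S_2$ to $S_3$ along $I$, and $S_3$ to $S_4$ along $B$, each time by the identity.
\item Glue $S_4$ to $O^+$ along $I$, by the $y$-equivariant map with $0\mapsto\omega$, $\pm1\mapsto x^{\pm1}\omega$ and $\infty\mapsto\infty$. This map exists and is injective by the last paragraph of Step 1.
\end{itemize}
The gluings agree on $I\cap B$, and every other point of a set $S_i$ takes part in at most one of them. So $O^+$ and all the standard sets embed in the quotient. Add each standard set to the domains of the two endpoints of its edge. Each gluing is equivariant for the vertex shared by the two pieces, so each vertex acts by a well-defined permutation of its domain.

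The points of $S_2\setminus B$ and $S_3\setminus B$ lie in no piece other than $S_2$ and $S_3$. Also $S_1\cap S_3\subseteq S_2$ and $S_2\cap S_4\subseteq S_3$. Hence the two domains of each edge of the bridge intersect exactly in its standard set. The domain of a base vertex gains no points of $O$, and standard sets attached at different base vertices meet only inside $O^+$. So for a base edge, the intersection of the domains gains only the fixed point $\infty$.

We have thus built a partial action of $\Lambda_w$. It extends to an action by Lemma~\ref{lem:extend}. By Corollary~\ref{cor:strong}, this action is a strong marking, with distinct points $\omega_1=\infty$ and $\omega_2=\omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:undec}}

\undecidable*

\begin{proof}
In $\Lambda_w$, let $d_1,d_1'$ be the middle vertices of the bridges $(e^*,e')$ and $(e^*,e'')$, and let $d_2,d_2'$ be the two neighbours of $d_1$. These four vertices are connected by paths labelled $3$, so they are conjugate in $A_{\Lambda_w}$. The graph $\Gamma_w=\Lambda_w^+$ is computable from $w$ and has edge labels in $\{2,3,4\}$.

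We check that $A_{\Gamma_w}$ is of FC type. Every clique lies in $X$ or in some $Y_i$. A clique in $X$ is contained in the union of the central vertex $z$ and an edge of $\Lambda_w$. A clique in $Y_i$ is contained in $\{p_i,z,p_i'\}\cup J$, where $J\subseteq D_i$ is a clique with at most two vertices. If $J$ avoids $d_i$ and $d_i'$, the resulting Coxeter group is the product of $W_J$ and the symmetric group on four letters. Otherwise $J=\{d_i\}$ or $J=\{d_i'\}$, because these vertices have no neighbours in $D_i$. The Coxeter group is then the symmetric group on five letters. All these groups are finite.

By Propositions~\ref{prop:reduction}, \ref{prop:collapse} and~\ref{prop:model},
\[A_{\Gamma_w}\text{ is acylindrically arboreal}\quad\Longleftrightarrow\quad w\neq1\text{ in }H.\]
The words that are trivial in $H$ are recursively enumerable. As the word problem of $H$ is unsolvable, the non-trivial words are not. The theorem follows.
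\end{proof}

\end{document}
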